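# Optimal Delay for Erasure Channels with Memory and Delayed Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article determines the smallest delay with which a bit stream can be delivered in order over a finite-state erasure channel, when the rate is within $\delta$ of capacity and acknowledgements take $D$ channel uses to return. The minimum is over all causal codes, and $\delta$ tends to zero with $D=\delta^{-\beta}$. For $\beta<1$, the feedback delay costs nothing to first order. For $\beta=1$, the optimal mean delay is asymptotic to $D\log_2\log_2D$. For $1<\beta<2$, it is asymptotically a whole number of round trips, and this number jumps at $\beta=4/3,\,8/7,\,16/15,\ldots$ For $\beta>2$, feedback does not improve the order of the delay. The same staircase governs the decoding deadline of every discrete memoryless channel with positive transition probabilities and positive capacity. The converse shows that a code operating near capacity can at best take the square root of the receiver's uncertainty in each round trip.

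## I. Introduction

A reliable link can repair losses by sending redundancy in advance or by waiting to learn what was lost. The first option spends bandwidth and the second spends time. On a fast link, many symbols leave the transmitter before the first is acknowledged, and on a heavily loaded link there is little room for redundancy. It is therefore important to know how much latency these two constraints impose together.

In this article, we answer this question in heavy traffic. The channel is the Markov erasure channel of Kumar, Chamberland, and Pfister [1], with capacity $C$ and asymptotic variance $V$. Bits arrive at rate $C-\delta$, and the round-trip time is $D=\delta^{-\beta}$. As $\delta\to0$, the least mean delay over all codes behaves as follows.

| Regime | Optimal mean delay |
|---|---|
| $\beta<1$ | $\sim V/(2C\delta)$ |
| $\beta=1$ | $\sim D\log_2\log_2D$ |
| $\vdots$ | $\vdots$ |
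| $16/15<\beta<8/7$ | $\sim 3D$ |
| $8/7<\beta<4/3$ | $\sim 2D$ |
| $4/3<\beta<2$ | $\sim D$ |
| $\beta>2$ | $\Theta(\delta^{-2})$ |

Much of the earlier theory assumes immediate feedback. This includes the first-passage analysis of automatic repeat request (ARQ) and hybrid ARQ in [1], and the main results of Sahai [2] on fixed-delay exponents. With delayed feedback, uncoded selective repeat needs on the order of $\log D$ round trips for resequencing [3]. Joshi, Kochman, and Wornell [4] study throughput against an in-order delivery exponent under block-wise feedback. Several coded protocols have been proposed and analyzed [5]–[7]. Garrido, Leith, and Agüero [6] describe the delayed-feedback problem as largely open, and Cohen et al. [7] note that an exact tradeoff may be intractable. We are not aware of an earlier matching converse over all codes.

The difficulty in a converse is that an arbitrary code need not separate repair symbols from new data. We therefore follow the information density of the older data and show that it must fluctuate. This property is a form of Talagrand's convolution conjecture [8], whose connection with information content is due to Eldan and Lee [9]. The conjecture was proved on the Boolean cube by Lu, Guo, and Fang [11], building on Chen [10], and extended to products of finite Markov semigroups in [12]. We need a version for erasures with memory, which we obtain by adapting the martingale proof of Shaposhnikov [13].

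On the constructive side, stage sizes that shrink by square roots come from multistage sampling [14]. Repeated description of the receiver's residual uncertainty goes back to [15], [16].

Feedback is noiseless throughout, and the terminals share randomness. Sections II and III give the model and the main theorem. Section IV develops the converse, Section V describes the protocols, and Section VI matches the bounds. Section VII treats channels with errors, and Section VIII concludes. Longer proofs appear in the appendices.

## II. System Model

We write $\log$ for the base-two logarithm and $\|\cdot\|_r$ for the $L^r$ norm. The letter $c$ denotes a positive constant that may change from line to line. It depends only on the channel and, in the protocols, on two fixed design parameters $m$ and $\alpha$.

### A. Channel Abstraction

The state $\{S_t\}_{t\in\mathbb Z}$ is a stationary finite Markov chain with transition matrix $\mathbf B$. Given the states, symbols are erased independently, with probability $\varepsilon_i$ in state $i$. Let $A_t=1$ if the binary input $X_t$ is received and $A_t=0$ if it is erased. The output is $Y_t$.

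**Assumption 1.** The matrix $\mathbf B$ is irreducible and aperiodic. For some $p>0$, almost surely,
$$q_t:=\Pr(A_t=1\mid S_{t-1},S_{t+1})\in[p,1-p].$$

The second condition holds if every $\varepsilon_i$ lies in $(0,1)$. It also holds if $\mathbf B$ is positive and the $\varepsilon_i$ are neither all zero nor all one. By the Markov property, $q_t$ is also the probability that $A_t=1$ given all the pairs $(S_u,A_u)$ with $u\ne t$.

### B. Coding Schemes

The source bits $U_1,U_2,\ldots$ are independent and uniform. By time $t$, the transmitter holds the first $a(t)=\lfloor Rt\rfloor$ of them. The source, the channel, and the common randomness $\Theta$ are independent. A code is any sequence of maps
$$X_t=f_t\big(U_1^{a(t)},Y_1^{t-D},\Theta\big),$$
together with an estimate of $U_1^{a(t)}$ computed from $(Y_1^t,\Theta)$ at each time $t$. Instantaneous feedback corresponds to $D=1$.

### C. Distribution of Erasures

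Let $N(s,t]=\sum_{s<u\le t}A_u$, and set
$$C=\mathrm E[A_t],\qquad V=\lim_{t\to\infty}\frac{\operatorname{Var}N(0,t]}{t},\qquad R=C-\delta .$$
Conditioning on the even-indexed pairs $(S_u,A_u)$ shows that $V>0$. The backlog of an ideal queue served by the channel is
$$G_t^\delta=\sup_{u\ge0}\{(C-\delta)u-N(t-u,t]\}.$$
We collect some standard estimates.

**Lemma 1.**

(a) If $s$ is a stopping time and $n\geq1$ is determined by the past, then
$$\Pr\Big(\max_{u\le n}|N(s,s+u]-Cu|\ge x\ \Big|\ \text{past}\Big)\le ce^{-x^2/(cn)}.$$

(b) The probability that $N(t-u,t]<(C-\delta/2)u$ for some $u\ge n$ is at most $ce^{-\delta^2n/c}$.

(c) We have $\|G_0^\delta\|_2\le c/\delta$, and $\delta\,\mathrm E[G_0^\delta]\to V/2$ as $\delta\to0$.

*Proof:* See Appendix A. ∎

## III. Queueing Model

A bit counts as delivered when it and all its predecessors are correct at the destination. The backlog $Q_t$ is therefore $a(t)$ minus the length of the longest correct prefix of the current estimate. The mean delay of a code is its total waiting time per source bit,
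$$\Delta=\limsup_{T\to\infty}\frac1{RT}\sum_{t=1}^T\mathrm E[Q_t].$$
Forward propagation time only adds a constant and is omitted. Let $\Delta^*(\delta,D)$ be the infimum of $\Delta$ over all codes. It is nondecreasing in $D$.

This definition credits the receiver for lucky guesses, which strengthens the lower bounds. Our protocols release a bit only when it is known with certainty. The next theorem therefore also holds when zero-error delivery is required.

Define
$$\beta_k=\frac{2^k}{2^k-1},\qquad \ell=\log\frac{\log(2+D)}{\log(2+\delta D)} .$$
Thus $\beta_1=2$, $\beta_2=4/3$, $\beta_3=8/7$, and $\beta_k\downarrow1$.

**Theorem 1.** Suppose that $\delta\to0$ and $\log D/\log(1/\delta)\to\beta\in[0,\infty]$.

1. If $\beta<1$, then $\Delta^*\sim V/(2C\delta)$.
2. If $\beta=1$, then $\Delta^*\sim V/(2C\delta)+\ell D$.
3. If $\beta_{k+1}<\beta<\beta_k$ for some $k\geq1$, then $\Delta^*\sim kD$.
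4. If $\beta>2$, then $\Delta^*=\Theta(\delta^{-2})$. This order is attained without feedback.

The proof is completed in Section VI.

## IV. Anti-Concentration Analysis

### A. Information in a Single Block

Let $X_1^n$ be a random input word that is independent of the channel. For an output word $y$ with $|y|$ unerased positions, define
$$F(y)=2^{|y|}\Pr(X_1^n\text{ agrees with }y\text{ on these positions}). \tag{1}$$
This is the likelihood ratio of the output relative to the output of uniform inputs.

**Lemma 2.** For every $n$, every law of $X_1^n$, every initial state $S_0$, and every $x\ge1$,
$$\Pr\big(x<\log F(Y_1^n)\le x+1\big)\le c/\sqrt x .$$

*Proof:* See Appendix B. ∎

The constant does not depend on $n$. Spreading $x$ bits of information over a much longer block therefore cannot remove fluctuations of order $\sqrt x$.

### B. Evolution over Round Trips

Fix a code. Let $\mathcal F_t$ be generated by $\Theta$, $Y_1^t$, and $(S_u,A_u)_{u\le t}$. The block $X_{t+1}^{t+D}$ is a function of the source and of $\mathcal F_t$. Given $\mathcal F_t$, it is therefore independent of the future of the channel.

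Let $\Phi_t$ be the ratio (1) for this block, computed from its law given $\mathcal F_t$ and evaluated at the actual output. The quantity $\omega_t=\mathrm E[\log\Phi_t]$ measures the capacity wasted during that round trip.

For an integer $k\ge0$ and real numbers $\Gamma,w\ge2$, define thresholds backward by
$$h_k=\Gamma w,\qquad h_{i-1}=\big(2^{k-i}\Gamma h_i\big)^2 .$$
Each step squares $4^{k-i+1}\Gamma^2h_i$, and $h_{i-1}\ge16h_i$. Hence
$$h_0\le(4\Gamma^3w)^{2^k},\qquad \sum_{i=0}^k\frac1{h_i}\le\frac2{\Gamma w}. \tag{2}$$

**Lemma 3.** Let $M$ be a discrete function of the source and of $\mathcal F_s$. For $t\geq s$, let $\lambda_t=-\log\Pr(M\mid\mathcal F_t)$, evaluated at the true value of $M$. Then
$$\Pr(\lambda_{s+kD}\le h_k)\le\Pr(\lambda_s\le h_0)+\frac c\Gamma+\sum_{i=1}^k\frac{\omega_{s+(i-1)D}+2}{h_i}.$$

*Proof:* Fix $i$ and put $t=s+(i-1)D$. Define $\Phi_t^M$ in the same way as $\Phi_t$, but condition also on $M$. Bayes' rule gives
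$$\lambda_{t+D}=\lambda_t-\log\Phi_t^M+\log\Phi_t. \tag{3}$$
Since $\Phi_t$ is a likelihood ratio and $z\log(1/z)\le1$, we have $\mathrm E|\log\Phi_t|\le\omega_t+2$. Thus $|\log\Phi_t|>h_i$ has probability at most $(\omega_t+2)/h_i$.

Suppose instead that $|\log\Phi_t|\le h_i$, and that $\lambda_t>h_{i-1}$ and $\lambda_{t+D}\le h_i$. As $\lambda_{t+D}\ge0$, equation (3) forces
$$\log\Phi_t^M\in[\lambda_t-2h_i,\ \lambda_t+h_i].$$
This interval is determined by $(\mathcal F_t,M)$. It is covered by at most $4h_i$ unit intervals, all lying above $h_{i-1}/2$. Lemma 2, applied conditionally on $(\mathcal F_t,M)$, bounds the probability of this case by
$$\frac{c\,h_i}{\sqrt{h_{i-1}}}=\frac{c}{2^{k-i}\Gamma}.$$
Summing over $i$ proves the claim. ∎

### C. Lower Bound on the Mean Delay

**Proposition 1.** For all $k\ge0$ and $\Gamma\ge2$,
$$R\Delta^*\ge\mathrm E[G_0^\delta]+\Big(1-\frac c\Gamma\Big)RkD-\frac c{\delta\sqrt\Gamma}-3\big(4\Gamma^3(2+\delta D)\big)^{2^k}. \tag{4}$$

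*Proof:* Consider a code with finite mean delay, and take $w=2+\delta D$.

We first bound the average waste. Let
$$\Omega_t=Ct-H\big(Y_1^t\mid\Theta,\{S_u,A_u\}_{u\in\mathbb Z}\big).$$
This sequence is nondecreasing, $\Omega_0=0$, and $\omega_t=\Omega_{t+D}-\Omega_t$. The word $U_1^{a(T)}$ is determined by the estimate at time $T$, the value of $Q_T$, and $Q_T$ further bits. The entropy in $\Omega_T$ is therefore at least $a(T)-\log(T+1)-\mathrm E[Q_T]$.

Since the mean delay is finite, $\mathrm E[Q_T]$ is bounded along some sequence $T\to\infty$. Along this sequence,
$$\frac1T\sum_{t=0}^{T-D}\omega_t\le\frac{D\,\Omega_T}T\le\delta D+o(1). \tag{5}$$

Next, we find a prefix about which the receiver is uncertain at time $s$. Fix $\Theta$ and the channel realization up to time $s$. For any $u\le s$, the word $Y_1^s$ is determined by $U_1^{a(u)}$ and the unerased symbols in $(u,s]$. It thus takes at most $2^{b_s}$ values, where
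$$b_s=\min_{0\le u\le s}\{a(u)+N(u,s]\}.$$
Let $M$ consist of the first $b_s+\lceil2h_0\rceil$ source bits. For each output, at most $2^{h_0}$ values of $M$ have posterior probability at least $2^{-h_0}$. Counting these pairs gives $\Pr(\lambda_s\le h_0)\le2^{-h_0}$.

Let $\mathcal D_s$ be the event that all of $M$ is correct in the estimate at time $s+kD$. Then
$$\Pr(\mathcal D_s)\le2^{-h_k}+\Pr(\lambda_{s+kD}\le h_k).$$
By Lemma 3, (2), and (5), the average of $\Pr(\mathcal D_s)$ over $0\le s\le T-kD$ is at most $c/\Gamma+o(1)$.

Outside $\mathcal D_s$, we have
$$Q_{s+kD}\ge RkD+\tilde G_s-3h_0,$$
where $\tilde G_s$ is $G_s^\delta$ with the supremum restricted to $u\le s$. Here $\mathrm E[\tilde G_s]\uparrow\mathrm E[G_0^\delta]$. Moreover, Lemma 1(c) gives
$$\mathrm E[\tilde G_s\mathbf 1_{\mathcal D_s}]\le(c/\delta)\sqrt{\Pr(\mathcal D_s)}.$$
Averaging over $s$, with Jensen's inequality and (2), yields (4). ∎

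## V. Hybrid Automatic Repeat Request

### A. Protocol with Delayed Feedback

The converse suggests the design. Each transmission should deliver slightly less than the receiver needs, so that nothing is wasted. A safety margin is added only when the remaining deficit is small enough to make it affordable.

Assume that
$$\frac1{\delta\ln(1/\delta)}\le D\le\delta^{-2}. \tag{6}$$
Fix an integer $m\ge3$ and $\alpha\in(1/2,2/3)$. Put
$$K=\lceil CD/(m-2)\rceil,\qquad K_j=K^{\alpha^j}.$$
We distinguish two cases.

- *Case A*, $\delta D\ge\ln^2D$: set $\theta=\delta D/\ln D$.
- *Case B*, $\delta D<\ln^2D$: set $\theta=\exp\sqrt{\ln\ln D}$.

Let $\kappa$ be the largest integer with $K_\kappa>\theta$. For small $\delta$,
$$1\le\kappa<\frac{\log(\log K/\log\theta)}{\log(1/\alpha)}. \tag{7}$$
Set $\kappa^*=\kappa$ in Case A and $\kappa^*=\kappa+\lceil(\ln\ln D)^{2/3}\rceil$ in Case B.

Time is divided into consecutive frames of variable length. At the start of frame $i$, the oldest $K$ waiting bits form segment $i$, with padding if fewer are available. Padding bits are treated as unknowns. The *deficit* $r$ of a segment is $K$ minus the rank of the equations received about it.

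If its deficit is positive, segment $i$ has its round $j\geq0$ in frame $i+jm$. The block sent in that round is chosen as follows.

1. If $j<\kappa$ and $r\le K_j$, send $\lfloor(r-K_{j+1}/2)^+/C\rfloor$ uniformly random parities of the segment.
2. In Case A, if $j=\kappa$ and $r\le K_\kappa$, send $\lceil(r+K_{\kappa+1}/2)/C\rceil$ uniformly random parities.
3. Otherwise, send $r$ uncoded bits of the segment that complete the received equations to a basis.

A frame is the concatenation of the blocks scheduled in it. Round zero has a fixed length $n_0$, and $n_0\ge D/(m-1)$ for small $\delta$. The feedback from frame $i$ therefore arrives before frame $i+m$ begins. Both terminals can compute the schedule and the padding from the erasure pattern and $\Theta$. Decoding is by Gaussian elimination.

**Proposition 2.** Under (6), as $\delta\to0$, this protocol satisfies
$$\Delta\le(1+o(1))\left[\frac m{m-2}\cdot\frac V{2C\delta}+\frac{m+3}{m-2}\,\kappa^*D\right].$$

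*Proof:* See Appendix C. ∎

### B. Operation without Feedback

For very long round trips, the usual random linear tree code suffices.

**Proposition 3.** Without feedback, a mean delay of $O(\delta^{-2})$ is achievable.

*Proof:* Let $X_t$ be a uniformly random parity of $U_1^{a(t)}$. Consider the source words of length $a(t)$ whose first difference from the true word is a bit arriving at time $t-u+1$. There are at most $2^{Ru}$ of them. Given the erasures, each is consistent with the output with probability $2^{-N(t-u,t]}$. Lemma 1(b) and a union bound give
$$\Pr(Q_t>n)\le ce^{-\delta^2n/c}+\sum_{u\ge n}2^{-\delta u/2}.$$
The sum over $n$ is $O(\delta^{-2})$. ∎

## VI. Performance Evaluation

*Proof of Theorem 1:* In the first three parts, we let $\delta\to0$ first. We then let $\Gamma\to\infty$ in Proposition 1, and $m\to\infty$, $\alpha\downarrow1/2$ in Proposition 2.

*Part 1.* The lower bound is (4) with $k=0$, combined with Lemma 1(c). For the upper bound, use the protocol designed for the larger round-trip time $D_0=\lceil1/(\delta\ln(1/\delta))\rceil$. It has $\kappa^*D_0=o(1/\delta)$.

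*Part 2.* Here $\ell\to\infty$. Choose $k_0$, depending on $\Gamma$, such that $4\Gamma^3w\le w^{2^{k_0}}$ for all $w\ge2$. With $k=\lfloor\ell\rfloor-k_0$, the last term of (4) has magnitude at most $3(2+D)=o(\ell D)$. This gives the lower bound.

For the upper bound, Case A has $\log\theta\ge\frac12\log(\delta D)$, and Case B has $\ell\sim\log\log D$. In both cases, (7) gives $\kappa^*\le(1+o(1))\,\ell/\log(1/\alpha)$.

*Part 3.* The hypothesis is equivalent to
$$2^k<\frac\beta{\beta-1}<2^{k+1}.$$
Since $\delta D=D^{(\beta-1)/\beta+o(1)}$, the left inequality makes the last term of (4) equal to $o(D)$. Also $1/\delta=o(D)$, so the lower bound follows.

The protocol is in Case A, with $\log K/\log\theta\to\beta/(\beta-1)$. By the right inequality and (7), $\kappa^*\le k$ once $\alpha$ is close to $1/2$.

*Part 4.* Take $k=1$ and a large fixed $\Gamma$ in (4). This gives $\Delta^*\ge D/4$ whenever $\delta D$ exceeds a large constant and $\delta^2D$ is below a small one. By monotonicity in $D$,
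$$\Delta^*\ge c^{-1}\min\{D,\delta^{-2}\}\quad\text{when }\delta D\to\infty. \tag{8}$$
Proposition 3 gives the matching order. ∎

The bounds also determine the order of the delay with no exceptional values of $\beta$.

**Corollary 1.** Uniformly over all small $\delta$ and all $D\ge1$,
$$\Delta^*(\delta,D)=\Theta\Big(\min\big\{\delta^{-2},\ \delta^{-1}+(1+\ell)D\big\}\Big).$$

*Proof:* It suffices to consider sequences $\delta\to0$ along which the limit $\beta\in[0,\infty]$ exists. For $\beta\le1$, apply Theorem 1. For $\beta>1$, the quantity $\ell$ is bounded, so the stated expression has order $\min\{D,\delta^{-2}\}$. The claim then follows from (7), (8), and Propositions 2 and 3. ∎

**Example 1.** The Gilbert–Elliott channel studied numerically in [1] has $\varepsilon_1=1$, $\varepsilon_2=0$, erasure probability $0.2$, and second eigenvalue $0.9$. Hence $C=0.8$ and $V=0.16\cdot1.9/0.1=3.04$. The queueing term in Theorem 1 is $1.9/\delta$, against $0.1/\delta$ for independent erasures. The number of round trips is the same for both channels.

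## VII. Channels with Errors

The staircase does not depend on the receiver recognizing the corrupted symbols. Consider a discrete memoryless channel $W$ with finite alphabets, capacity $C>0$, and $W(y|x)>0$ for all $x,y$. Codes are defined as in Section II-B, with $R=C-\delta$.

Certainty is impossible on such a channel, so we use a fixed-deadline criterion as in [2]. Let $d^*(\delta,D,\epsilon)$ be the least $d$ for which some code decodes every source bit, $d$ channel uses after its arrival, with error probability at most $\epsilon$.

**Theorem 2.** Suppose that $\delta\to0$ and $\log D/\log(1/\delta)\to\beta\in(\beta_{k+1},\beta_k)$. Then, for every fixed $\nu\ge1$,
$$d^*(\delta,D,\delta^\nu)\sim kD .$$
The same holds for the finite-state channel of Section II-A when erasures are replaced by bit flips, provided that every $\varepsilon_i$ lies in $(0,1)$ and the capacity is positive.

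*Proof:* See Appendix D. ∎

## VIII. Conclusions

Near capacity, a code can waste about $\delta D$ bits per round trip. The receiver's uncertainty about recent data starts at order $D$ and can shrink only by repeated square roots until it reaches this budget. The number of square roots is the number of round trips in the optimal delay. Hybrid ARQ with rapidly shrinking blocks attains the bound, so nonlinear coding brings no first-order gain on the erasure channel in the regimes of parts 1–3 of Theorem 1.

Some questions are left open. At $\beta=\beta_k$ with $k\geq2$, our bounds only place $\Delta^*/D$ asymptotically between $k-1$ and $k$. We have not identified the constant in the $\delta^{-2}$ regime. Finally, the alphabets are fixed here, and packets whose size grows with $D$ may behave differently.

## Appendix A: Proof of Lemma 1

The series $g(i)=\sum_{u\ge1}(\mathrm E[A_u\mid S_0=i]-C)$ converges geometrically. The process
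$$N(0,t]-Ct+g(S_t)-g(S_0)$$
is a martingale with bounded, stationary, ergodic increments of variance $V$. The maximal form of Azuma's inequality gives (a).

The time-reversed channel is a hidden Markov process of the same kind, with the same $C$ and $V$. Applying (a) to it on the ranges $2^jn\le u\le2^{j+1}n$ and summing over $j$ gives (b) when $\delta^2n\ge1$. Otherwise (b) holds after enlarging $c$.

Splitting the supremum at $u=\lceil x/\delta\rceil$ now gives $\Pr(G_0^\delta>x)\le ce^{-\delta x/c}$. This proves the moment bound and the uniform integrability of $\delta G_0^\delta$. By the martingale functional central limit theorem, with (b) controlling large $u$, the variable $\delta G_0^\delta$ converges in law to the maximum of a Brownian motion with drift $-1$ and variance $V$. That maximum is exponential with mean $V/2$. ∎

## Appendix B: Proof of Lemma 2

The stopping argument and the two-point comparison follow [13]. That proof compares opposite output values, which a fixed input cannot produce on an erasure channel. We compare a received symbol with an erasure instead, and control the extra term that results.

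Write inputs as $\pm1$ and erasures as $0$. Then $Y_l=A_lX_l$ and $F(y)=\mathrm E\prod_l(1+y_lX_l)$. Let $\Pr_0$ and $\mathrm E_0$ refer to independent uniform inputs. The true law of the states and outputs has density $F(Y)$ with respect to $\Pr_0$.

Put $\eta=2^x$ and $\mathcal E=\{F>\eta\}$. The probability in the lemma is at most $2\eta\Pr_0(\mathcal E)$. It thus suffices to prove
$$\eta\,{\Pr}_0(\mathcal E)\le c/\sqrt{\ln\eta}. \tag{9}$$

*Stopping.* Let $F_l=F(Y_1,\ldots,Y_l,0,\ldots,0)$. Then $F_l=F_{l-1}(1+u_lY_l)$, where $u_l=\mathrm E[X_l\mid Y_1^{l-1}]$, taken to be zero if $F_{l-1}=0$. Set $v_l=u_l$ if $F_0,\ldots,F_{l-1}\le\eta$, and $v_l=0$ otherwise.

The stopped product $F^*=\prod_l(1+v_lY_l)$ is at most $2\eta$, and it exceeds $\eta$ on $\mathcal E$. Therefore
$$\eta\ln\eta\;{\Pr}_0(\mathcal E)\le\eta\,\mathrm E_0\Big[\mathbf 1_{\mathcal E}\sum_lv_lY_l\Big]. \tag{10}$$
Given the past outputs, symbol $l$ is received with probability at least $p$, and it then has mean $u_l$. Since $\frac{1+v}2\ln(1+v)+\frac{1-v}2\ln(1-v)\ge v^2/2$, we obtain
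$$\frac p2\sum_l\mathrm E[v_l^2]\le\mathrm E[\ln F^*]\le\ln2\eta. \tag{11}$$

*Comparison.* Let $\sigma_l$ be the sign of $v_l$, with $\sigma_l=1$ when $v_l=0$. Define
$$\xi_l=|v_l|\frac{A_l-q_l}{1-q_l},\qquad \xi_l'=(1+\sigma_lX_l)\,\xi_l .$$
We claim that
$$\eta\,\mathrm E_0[\mathbf 1_{\mathcal E}(v_lY_l+\xi_l)]\le\mathrm E[\mathbf 1_{\mathcal E}\,\xi_l']. \tag{12}$$
Fix all states and outputs at times other than $l$. This determines $v_l$ and $q_l$. Let $y^+$ and $y^0$ be the output words obtained by placing $\sigma_l$ and $0$ in position $l$, and put
$$J=|v_l|\,q_l\big(\mathbf 1_{\mathcal E}(y^+)-\mathbf 1_{\mathcal E}(y^0)\big).$$
If the fixed configuration has probability $\pi$ under $\Pr_0$, it contributes $\pi\eta J$ to the left side of (12). Its true probability jointly with $X_l=\sigma_l$ is $\pi F(y^+)/2$, so it contributes $\pi F(y^+)J$ to the right side. If $J>0$, then $F(y^+)>\eta$. If $J<0$, then $F(y^+)\le\eta$. This proves (12).

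*Second moments.* Combining (10) and (12), and using $\eta\mathbf 1_{\mathcal E}\le F$, gives
$$\eta\ln\eta\;{\Pr}_0(\mathcal E)\le\mathrm E\Big|\sum_l\xi_l'\Big|+\mathrm E\Big|\sum_l\xi_l\Big| .$$
Under the true law, $\xi_l$ and $\xi'_l$ have mean zero given $X_1^n$ and $(S_i,A_i)_{i\ne l}$. The terms with index at most $l-2$ are functions of these variables. In each sum, terms whose indices differ by at least two are therefore orthogonal.

Also $\mathrm E[\xi_l^2]\le\mathrm E[v_l^2]/p$ and $|\xi_l'|\le2|\xi_l|$. By (11), both sums have second moment at most $c\ln\eta$, which proves (9). ∎

## Appendix C: Proof of Proposition 2

Let frame $i$ occupy $(t_i,t_{i+1}]$, with $t_1=0$. Put $\gamma=\delta n_0/m$. Then $\gamma$ is of order $\delta D$, and $\gamma\ge1/(c\ln D)$ by (6). All estimates are for small $\delta$ and are uniform in $i$.

*Single blocks.* A received symbol is *wasted* if it does not raise the rank of its segment. Call a block sent under rule 1 *regular* if it wastes nothing and leaves a deficit of at most $K_{j+1}$. Call a block sent under rule 2 regular if it finishes the segment and wastes at most $K_{\kappa+1}$ symbols.

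Either kind of block has length at most $cK_j$. By Lemma 1(a), its number of received symbols is within $K_{j+1}/8$ of $C$ times its length, except with probability $c\exp(-K_j^{2\alpha-1}/c)$. Furthermore, $n$ uniform vectors in $\mathbb F_2^r$ have rank $\min(n,r)$ except with probability at most $2^{-|n-r|}$. Given the past, a block is thus irregular with probability at most
$$\pi_j=c\exp(-K_j^{2\alpha-1}/c).$$
Since $K_j\ge\exp\sqrt{\ln\ln D}$ for $j\le\kappa$, and $\kappa=O(\ln\ln D)$,
$$\sum_{j\le\kappa}K_j\pi_j^{1/8}=o(1/\ln D). \tag{13}$$

Let $w_i$ be the waste in frame $i$. Rule 3 wastes nothing, and a frame contains at most one block for each round index. By Minkowski's inequality,
$$\mathrm E[w_i^8\mid\text{past at }t_i]^{1/8}\le\frac{\delta D}{\ln D}+o(1/\ln D)\le\gamma. \tag{14}$$

*Deficits.* Let $r_j$ be the deficit of a given segment before round $j$. If all its coded blocks are regular, then $r_{\kappa+1}=0$ in Case A and $r_{\kappa+1}\le K_\kappa\le\theta^2$ in Case B. If the first irregular block occurs in round $j$, then $r_{\kappa+1}\le K_j$.

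Rounds $j>\kappa$ are uncoded, so $\mathrm E[r_{j+1}\mid\text{past}]\le(1-p)r_j$. Together with (13) and the choice of $\kappa^*$, this gives, uniformly in $u\geq0$,
$$\mathrm E[r_{\kappa^*+1+u}]\le o(1)\,(1-p)^u. \tag{15}$$

Deficits never increase, so also $\mathrm E[r_{j+1}^8\mid\text{past}]\le(1-p)r_j^8$ for $j>\kappa$. By (13), $\|r_1\|_8\le2K_1$. The block length in round $j\ge1$ therefore has $L^8$ norm at most $cK_1(1-p)^{(j-\kappa)^+/8}$.

Let $\rho_l$ be the total length of the blocks that belong to segments before $l$ and are sent in frame $l$ or later. At most $jm$ of these blocks have round index $j$. Hence
$$\|\rho_l\|_8\le c\kappa^2K_1\le D^{2/3},\qquad t_{l+1}-t_l\le n_0+\rho_l. \tag{16}$$

*Bits not yet in a segment.* The number of source bits in segments $1,\ldots,i$ is
$$b_i=\min_{1\le l\le i}\{a(t_l)+K(i-l)\}.$$
For $t$ in frame $i$ and $l\le i$, classifying the received symbols gives
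$$N(t_l,t]\le K(i-l+1)+\rho_l+\sum_{h=l}^iw_h. \tag{17}$$
Define
$$\chi_{l,i}=\rho_l+\sum_{h=l}^i\big(w_h-\mathrm E[w_h\mid\text{past at }t_h]\big),$$
$$Z_i=\max_{l\le i}\big(\chi_{l,i}-K-\gamma(i-l+1)\big)^+ .$$
With $u=i-l+1$, Burkholder's inequality, (14), and (16) give $\mathrm E[\chi_{l,i}^8]\le c(D^{16/3}+\gamma^8u^4)$. Consequently,
$$\mathrm E[Z_i^2]\le c\sum_{u\ge1}\frac{D^{16/3}+\gamma^8u^4}{(K+\gamma u)^6}\le c\Big(\frac{D^{1/3}}\gamma+\gamma^2\Big)=o(D^2).$$

By (14), the last two terms of (17) sum to at most $Z_i+K+2\gamma(i-l+1)$. Every frame has length at least $n_0$, so $\gamma(i-l)\le\delta(t-t_l)/m$. With $\delta'=(1-2/m)\delta$, it follows that
$$a(t)-b_i\le G_t^{\delta'}+2K+2\gamma+1+Z_i. \tag{18}$$

*Bits in segments.* Let $J_i$ be the least $u\ge0$ such that all segments with index at most $i-1-(\kappa^*+u)m$ are finished at time $t_i$. Such segments have had the opportunity for rounds $0,\ldots,\kappa^*+u$. By (15) and a union bound, $\Pr(J_i>u)\le o(1)(1-p)^u$, so $\|J_i\|_2=o(1)$.

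During frame $i$, at most $K(1+m\kappa^*+mJ_i)$ bits have entered a segment without being delivered. Adding (18),
$$Q_t\le G_t^{\delta'}+(m\kappa^*+3)K+Z_i',\qquad\|Z_i'\|_2=o(D),$$
where $Z_i'=2\gamma+1+Z_i+mKJ_i$.

At most $T/n_0+1$ frames begin before time $T$. By (16), each frame length has $L^2$ norm at most $2n_0$. The Cauchy–Schwarz inequality then shows that the terms $Z_i'$ contribute $o(D)$ to the time average of $\mathrm E[Q_t]$. Dividing by $R$ and applying Lemma 1(c) completes the proof. ∎

## Appendix D: Proof of Theorem 2

We begin with the memoryless channel. Let $P^*$ be a capacity-achieving input law and $\mu$ its output law. Let $p>0$ bound all entries of $W$ and $\mu$ from below.

### A. Anti-Concentration

Lemma 2 remains true when $F$ is the density of the output law with respect to $\Pr_0=\mu^{\otimes n}$. To see this, define $u_l$ by
$$1+u_l(b)=\Pr(Y_l=b\mid Y_1^{l-1})/\mu(b).$$
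Stop as in Appendix B to obtain functions $v_l$. Now $F^*\le\eta/p$, and (10) holds with $v_l(Y_l)$ in place of $v_lY_l$. Pinsker's inequality replaces (11) by
$$2p^2\sum_l\mathrm E\big[\max_bv_l(b)^2\big]\le\ln(\eta/p). \tag{19}$$

Put $\phi_l(b,b')=\mu(b)\mu(b')(v_l(b')-v_l(b))^+$. Since $v_l$ has mean zero under $\mu$, every function $g$ satisfies
$$\sum_b\mu(b)v_l(b)g(b)=\sum_{b,b'}\phi_l(b,b')\big(g(b')-g(b)\big).$$
Define
$$\xi_l'=\sum_{b,b'}\phi_l(b,b')\,\frac{W(b'|X_l)}{\mu(b')}\cdot\frac{\mathbf 1\{Y_l=b'\}-\mathbf 1\{Y_l=b\}}{W(Y_l|X_l)} .$$
Let $Y^b$ denote the output word with $b$ in position $l$. Summing over that position gives
$$\mathrm E[\mathbf 1_{\mathcal E}\xi_l']-\eta\,\mathrm E_0[\mathbf 1_{\mathcal E}v_l(Y_l)]
=\mathrm E_0\sum_{b,b'}\phi_l(b,b')\big(F(Y^{b'})-\eta\big)\big(\mathbf 1_{\mathcal E}(Y^{b'})-\mathbf 1_{\mathcal E}(Y^b)\big)\ge0 .$$
Given $X_1^n$, the $\xi_l'$ are martingale differences bounded by $c\max_b|v_l(b)|$. Thus (9) follows from (10) and (19).

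### B. Converse

With $\mathcal F_t=\sigma(\Theta,Y_1^t)$ and this definition of $F$, the proof of Lemma 3 is unchanged. We have $\omega_t=\Omega_{t+D}-\Omega_t$, where the nondecreasing sequence $\Omega_t$ is now
$$\Omega_t=\mathrm E\log\frac{\Pr(Y_1^t\mid\Theta)}{\mu^{\otimes t}(Y_1^t)} .$$
The divergence of each $W(\cdot|x)$ from $\mu$ is at most $C$. Hence $I(U_1^{a(T)};Y_1^T\mid\Theta)\le CT-\Omega_T$.

Suppose that a code has deadline $d$ and bit error probability at most $\delta$. By Fano's inequality, this mutual information is at least $a(T-d)(1-H_2(\delta))$, where $H_2$ is the binary entropy. As in (5), the limiting average of $\omega_t+2$ is therefore at most
$$w:=2+D\big(\delta+(1+C)H_2(\delta)\big)=D^{(\beta-1)/\beta+o(1)} .$$

Let $M$ be the first $\lfloor h_0\rfloor+1$ bits arriving after time $s$, so that $\lambda_s>h_0$. For a large fixed $\Gamma$, Lemma 3 and (2) provide a time $s$ with $\Pr(\lambda_{s+kD}>\Gamma w)\ge1/2$. Thus $H(M\mid\mathcal F_{s+kD})\ge w$.

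Since $\beta<\beta_k$, we have $h_0=o(D)$, and all of $M$ arrives by time $s+o(D)$. If all its bits were due by time $s+kD$, Fano's inequality would give
$$H(M\mid\mathcal F_{s+kD})\le DH_2(\delta)<w.$$
This contradiction shows that $d\ge kD-o(D)$.

### C. Achievability

Fix $m\ge3$. Since $\beta>\beta_{k+1}$, we can choose $\alpha\in(1/2,1)$ with $\alpha^{k+1}<(\beta-1)/\beta$. Put
$$n_0=\lceil D/(m-1)\rceil,\qquad n_j=\lceil n_0^{\alpha^j}\rceil,\qquad n=\sum_{j=0}^kn_j .$$
Then $n\sim n_0$ and $n_{k+1}=o(\delta n)$. Call a probability *negligible* if it is at most $\exp(-D^\tau)$ for some fixed $\tau>0$.

Each frame has length $n$ and consists of slots $j=0,\ldots,k$ of lengths $n_j$. Slot $j$ carries a message of $K_j$ bits, where now
$$K_j=\lceil Cn_j+Cn_{j+1}/3\rceil\quad(j<k),\qquad K_k=\lfloor Cn_k-Cn_{k+1}/3\rfloor .$$
Every slot uses a fresh codebook drawn independently from $P^*$. The input-output pairs are consequently independent and identically distributed.

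After a slot, order its messages by decreasing likelihood, breaking ties by index. Let $r\ge0$ be the number of messages preceding the true one. Let $\imath=\sum\log(W(Y_t|X_t)/\mu(Y_t))$, summed over the slot. By Markov's inequality, the mean of $r$ given the transmitted and received words is at most $2^{K_j-\imath}$. Call the slot *regular* if
$$|\imath-Cn_j|\le Cn_{j+1}/6\qquad\text{and}\qquad r<2^{K_j-\imath+n_{k+2}} .$$
By the inequalities of Hoeffding and Markov, a slot is irregular with negligible probability. A regular slot with $j=k$ has $r=0$. For a regular slot with $j<k$, the value of $r$ can be written in at most $(1/2+o(1))K_{j+1}$ bits.

The message in slot $j$ of frame $i$ has three parts.

1. If $j\geq1$ and $i>m$, it contains the value of $r$ for slot $j-1$ of frame $i-m$, provided this fits. The feedback has arrived because $(m-1)n\ge D$.
2. It contains waiting source bits that arrived during frames $i-2$ and $i-1$, oldest first, with padding if needed. Older waiting bits are discarded.
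3. A header of $O(\log D)$ bits gives the field lengths and the index of the first source bit relative to the frame start.

The receiver decodes backward along each chain of slots. A slot of frame $i$ is recovered by the end of frame $i+km$ if it and its at most $k$ successors are regular.

It remains to bound the probability of a discard. Let $\zeta_i$ be the sum of $\imath-Cn_j$ over the slots $j<k$ of frame $i$, with $\zeta_i=0$ for $i\le0$. If the slots of frame $i-m$ are regular, or if $i\le m$, then frame $i$ has room for at least $Cn+\zeta_{i-m}-O(n_{k+1})$ source bits. The number $L_i$ of eligible bits left over by frame $i$ then satisfies
$$L_i\le\big(L_{i-1}-\delta n/2-\zeta_{i-m}\big)^+ . \tag{20}$$
In all cases, $L_i\le2Rn+2$.

By Hoeffding's inequality, a sum of $u$ consecutive $\zeta$'s falls below $-u\delta n/4-Rn/2$ with probability at most $e^{-\delta n/c}$, which is negligible. Iterate (20) over the last $D$ frames, or from the empty initial queue if there are fewer. As $\delta D\to\infty$, a union bound gives $L_i\le Rn/2$ except with negligible probability.

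On this event, no bit that arrived in frame $i-2$ is discarded. Every bit is therefore decoded, with negligible error probability, within
$$(km+3)n\sim\frac{km+3}{m-1}\,D$$
channel uses. Letting $m\to\infty$ finishes the memoryless case.

### D. Markov-Modulated Bit Flips

Write $Y_t=X_t\oplus Z_t$. The capacity is $C=1-\bar H$, where $\bar H$ is the entropy rate of $\{Z_t\}$. Take $P^*$ and $\mu$ to be uniform.

For the converse, regard $(X_t,S_t)$ as the input to a memoryless channel with positive entries. Part A holds for every input law and uses only the positivity of $\mu$, so it applies here. Moreover,
$$I(U_1^{a(T)};Y_1^T\mid\Theta)=T-\Omega_T-H(Z_1^T)\le CT-\Omega_T .$$
The rest of Part B is unchanged.

For achievability, compute likelihoods from the stationary noise law $P_Z$, and set $\imath=n_j+\log P_Z(\text{noise in the slot})$. The bound on the mean of $r$ still holds. Since
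$$0\le H(Z_1^u)-u\bar H=I(Z_1^u;Z_{-\infty}^0)\le H(S_0),$$
we have $\mathrm E[\imath]=Cn_j+O(1)$. This bias is absorbed by the margins $Cn_{j+1}/6$ and $\delta n/4$.

Changing one noise symbol changes $\log P_Z$ by a bounded amount, because every $\varepsilon_i$ lies in $(0,1)$. A function of $u$ consecutive states of a fixed finite, irreducible, aperiodic Markov chain, with differences bounded by a constant in each coordinate, deviates from its mean by $x$ with probability at most $2e^{-x^2/(cu)}$ [17]. Applied to the chain $(S_t,Z_t)$, this replaces both uses of Hoeffding's inequality in Part C. ∎
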